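\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{nt}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nphi}{\mathcal{N}_{\varphi}}
\newcommand{\npsi}{\mathcal{N}_{\psi}}
\newcommand{\mplus}{\mathcal{M}_{\varphi}^+}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ls}{\Lambda_{\mathrm{s}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Liminal quantum groups are unimodular]{Liminal locally compact quantum groups are unimodular}
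\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally compact quantum group with separable predual is unimodular as soon as one non-zero positive normal functional acts compactly in every irreducible tempered corepresentation. For a liminal (CCR) quantum group it follows that the scaling constant is $1$ and that the Duflo-Moore operators are powers of one group-like element, as they are for compact quantum groups. We also obtain a locally compact Larson-Radford theorem: if a quantum group and its dual are both liminal, then it is a unimodular Kac algebra.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact quantum group in the sense of Kustermans and Vaes \cite{KusV}, \cite{KusVII} carries several modular objects: the automorphism groups of its Haar weights, the scaling group, the modular element and the scaling constant. When the dual is of type I, Desmedt's Plancherel theorem \cite{Des} relates them to the Duflo-Moore operators $D_U$ and $E_U$ of the irreducible corepresentations. Caspers and Koelink \cite{CasKoe} showed that these operators implement the modular group on matrix coefficients, provided that the quantum group is unimodular. Krajczok \cite{Kra} gave formulas for the modular data of any type I quantum group, and characterised unimodularity in terms of $D_U$ and $E_U$.

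These results translate one set of modular objects into another. One would also like to know when the representation theory forces the modular objects to be trivial. The model is the theorem of Larson and Radford \cite{LarRad} that a semisimple and cosemisimple Hopf algebra in characteristic zero has an involutive antipode. In the operator algebraic setting, a compact quantum group with a separating family of finite dimensional $\ast$-representations is of Kac type \cite{Sol}, and property (T) implies unimodularity \cite{BraKer}, \cite{DDS}. Among groups, those that are maximally almost periodic \cite{LepRob} or belong to a Gelfand pair \cite{Ber} are unimodular, and Deitmar and van Dijk \cite{DeiDij} asked whether all trace class groups are. The type I property does not suffice, as the $ax+b$ group shows.

\vspace{0.3cm}

Call a quantum group \emph{liminal} if its reduced dual C$^\ast$-algebra acts by compact operators in each of its irreducible representations. We prove that liminal quantum groups are unimodular. In fact Theorem \ref{ThmMain} needs the compactness for only one non-zero positive functional, and it has no type I, amenability or regularity assumption. Thus the formula of \cite{CasKoe} holds for every liminal quantum group, and the Plancherel measure can be normalised so that
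\[
D_U=\hat\delta_U^{1/4},\qquad E_U=\hat\delta_U^{-1/4},
\]
where $\hat\delta$ is the dual modular element. Further consequences are an analogue of the Larson-Radford theorem and the unimodularity of quantum Gelfand pairs.

The proof compares spectral radii of left and right convolution operators. A Perron-Frobenius argument shows that compactness makes the left spectral radius at most the right one. For a positive functional supported where the modular element is small, the right spectral radius is at most a proper fraction of the left one. Hence both vanish. This is impossible, because on any locally compact quantum group a non-zero positive convolution operator has positive spectral radius (Theorem \ref{ThmLower}). Along the way we prove a Herz majorisation principle for quantum groups (Theorem \ref{ThmHerz}).

\vspace{0.3cm}

Section \ref{SectConv} fixes the notation. Section \ref{SectPositive} contains the results on convolution operators that need no compactness assumption. In Section \ref{SectSpectral} we prove a spectral radius formula and deduce the main theorem. Section \ref{SectAppl} gives the applications and some examples. Two technical results used in Section \ref{SectPositive} are proved in Appendices \ref{AppendixA} and \ref{AppendixB}.

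\section{Conventions and notation}\label{SectConv}

We follow \cite{Tak} for modular theory. The facts on quantum groups listed here are from \cite{KusV}, \cite{KusVII}. Inner products are linear in the first entry, $\om_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\om_\xi=\om_{\xi,\xi}$. The spectral radius of an operator $T$ is $r(T)$.

Throughout, $(M,\Delta)$ is a locally compact quantum group with $M_\ast$ separable. It has left Haar weight $\vp$, unitary antipode $R$, right Haar weight $\psi=\vp R$, scaling group $\tau$, modular element $\delta$ and scaling constant $\nu$. It is \emph{unimodular} if $\delta=1$. We represent $M$ on the GNS-space $H$ of $\vp$, with GNS-map $\Lambda$, modular conjugation $J$ and modular operator $\nabla$. The GNS-map $\Gamma\colon\npsi\to H$ of $\psi$ has the following property: if $x\in M$ and $x\delta^{1/2}\subseteq y\in\nphi$, then $x\in\npsi$ and $\Gamma(x)=\Lambda(y)$. The modular groups $\sigma$ of $\vp$ and $\sigma'$ of $\psi$ satisfy
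\begin{equation}\label{EqnCommute}
\begin{gathered}
\Delta\sigma_t=(\tau_t\ot\sigma_t)\Delta,\qquad \Delta\sigma'_t=(\sigma'_t\ot\tau_{-t})\Delta,\\
\sigma'_t=\Ad\delta^{it}\circ\sigma_t=R\sigma_{-t}R,\\
\Delta(\delta)=\delta\ot\delta,\quad \tau_t(\delta)=\delta,\quad R(\delta)=\delta^{-1},\quad \sigma_t(\delta)=\nu^t\delta .
\end{gathered}
\end{equation}
Left invariance of $\vp$ and right invariance of $\psi$ hold on all of $M^+$. For $x\in\mplus$ and $\xi\in\Dom(\delta^{1/2})$ we have
\begin{equation}\label{EqnDelta}
\vp\bigl((\iota\ot\om_\xi)\Delta(x)\bigr)=\|\delta^{1/2}\xi\|^2\vp(x).
\end{equation}
The left and right multiplicative unitaries satisfy $\Delta(x)=W^\ast(1\ot x)W=V(x\ot1)V^\ast$ and
\[
\begin{split}
(\om\ot\iota)(W^\ast)\Lambda(x)&=\Lambda\bigl((\om\ot\iota)\Delta(x)\bigr),\qquad x\in\nphi,\\
(\iota\ot\om)(V)\Gamma(x)&=\Gamma\bigl((\iota\ot\om)\Delta(x)\bigr),\qquad x\in\npsi .
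\end{split}
\]

The product in $M_\ast$ is $\om*\om'=(\om\ot\om')\Delta$, with powers $\om^n$. We put $\overline\om(x)=\overline{\om(x^\ast)}$. Then $\om^\natural=\overline\om R$ is an involution on $M_\ast$ that preserves $M_\ast^+$. For $0<s\le t<\infty$, we say that $\om\in M_\ast^+$ \emph{lives on} $[s,t]$ if its support lies under $\chi_{[s,t]}(\delta)$. Convolution multiplies these intervals and $\natural$ inverts them.

Let $\lambda(\om)=(\om\ot\iota)(W)$, so that $J\lambda(\om)^\ast J=\lambda(\om R)$. The norm closure $A=\hat M_c$ of $\lambda(M_\ast)$ is the reduced dual C$^\ast$-algebra. Its non-degenerate representations $\pi$ correspond to the \emph{tempered} corepresentations $U$, through $\pi(\lambda(\om))=(\om\ot\iota)(U)$. The dual space $A^\ast$ is a Banach algebra for the product determined by
\[
(\iota\ot\theta\star\theta')(W)=(\iota\ot\theta)(W)\,(\iota\ot\theta')(W).
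\]
A product of states is a state, and $\hat M_\ast$ is a two-sided ideal in $A^\ast$.

Finally, we recall a standard fact. If $X,Y\in B(H)$ and $Y\nabla^{1/2}\subseteq\nabla^{1/2}X$, then $t\mapsto\nabla^{it}X\nabla^{-it}$ extends to a $\sigma$-weakly continuous function $F$ on the strip $-\frac12\le\operatorname{Im}z\le0$. It is analytic in the interior and bounded by $\max(\|X\|,\|Y\|)$, and
\begin{equation}\label{EqnStrip}
F(t-i/2)=\nabla^{it}Y\nabla^{-it},\qquad F(-i/4)\nabla^{1/4}\subseteq\nabla^{1/4}X .
\end{equation}

\section{Positive convolution operators}\label{SectPositive}

If $\tau$ is non-trivial, $\lambda$ does not turn $\natural$ into the adjoint. We therefore replace $\lambda$ by the KMS-implementation of convolution, which was studied by Skalski and Viselter \cite{SkaVis}. For $\om\in M_\ast$ define
\[
\Phi_\om=(\om R\ot\iota)\Delta,\qquad \Psi_\om=(\iota\ot\om)\Delta .
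\]
Both are multiplicative in $\om$. Put $\Ls(x)=\nabla^{1/4}\Lambda(x)$ for $x\in\nphi\cap\nphi^\ast$. The cone $\Ls(\mplus)$ is total in $H$, and $J\Ls(x)=\Ls(x^\ast)$. For $y\in\mplus$ and $c\in\nphi$, the identity $yJ\Lambda(c)=JcJ\Lambda(y)$ gives
\begin{equation}\label{EqnAcute}
\langle\Ls(y),\Ls(c^\ast c)\rangle=\om_{J\Lambda(c)}(y)\ge0 .
\end{equation}

\begin{Lemma}\label{LemKappa}
There is a contractive homomorphism $\kappa\colon M_\ast\to A$ with dense range such that $\kappa(\om)\Ls(x)=\Ls(\Phi_\om(x))$. It has the following properties.
\begin{enumerate}
\item $\kappa(\om^\natural)=\kappa(\om)^\ast$, $\kappa(\overline\om)=J\kappa(\om)J$ and $\kappa(\om(\,\cdot\,\delta^{it}))=\delta^{it}\kappa(\om)\delta^{-it}$.
\item If a closed ideal of $A$ is invariant under all automorphisms and contains $\lambda(\om)$, then it contains $\kappa(\om)$.
\item For $\theta\in A^\ast$ define $x_\theta\in M$ by $\om(x_\theta)=\theta(\kappa(\om))$. Then $x_{\theta\star\theta'}=x_\theta x_{\theta'}$.
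\end{enumerate}
\end{Lemma}
\begin{proof}
The operator $L(\om)=\lambda(\om^\natural)^\ast$ sends $\Lambda(x)$ to $\Lambda(\Phi_\om(x))$. Since $\Phi_\om(x)^\ast=\Phi_{\overline\om}(x^\ast)$ and $JL(\overline\om)J=\lambda(\om)$, we have $\lambda(\om)\nabla^{1/2}\subseteq\nabla^{1/2}L(\om)$. Let $F_\om$ be the function in \eqref{EqnStrip} for $X=L(\om)$, and set $\kappa(\om)=F_\om(-i/4)$. This is a contractive homomorphism into $B(H)$ with the required action on $\Ls(x)$.

By \eqref{EqnCommute}, $\nabla^{it}L(\om)\nabla^{-it}=L(\om\tau_{-t})$, and the same holds for $\lambda$. So if $\om$ is entire for $\tau$, then
\begin{equation}\label{EqnEntire}
F_\om(z)=\lambda(\om\tau_{-z-i/2}),\qquad \kappa(\om)=\lambda(\om\tau_{-i/4}).
\end{equation}
Entire functionals are dense and $\|F_\om(z)\|\le\|\om\|$. Hence every $F_\om$ is norm continuous with values in $A$, and $\kappa(M_\ast)$ is dense in $A$. In the situation of (2), $F_\om$ vanishes modulo the ideal on the lower edge of the strip, and therefore everywhere.

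The identity $F_{\om^\natural}(z)=F_\om(\overline z-i/2)^\ast$ holds for real $z$, hence for $z=-i/4$. This is the first formula in (1). The second follows from $J\Ls(x)=\Ls(x^\ast)$. The third holds for $\lambda$ because $\delta$ is group-like, and it passes to $F_\om$ because $\Ad\delta^{it}$ commutes with $\Ad\nabla^{is}$.

By \eqref{EqnEntire} and the $\sigma$-weak closedness of $\tau_{-i/4}$, we have $x_\theta=\tau_{-i/4}((\iota\ot\theta)(W))$. As $\tau_{-i/4}$ is multiplicative on its domain, (3) follows.
\end{proof}

\begin{Lemma}\label{LemFaithful}
If $\om,\om'\in M_\ast^+$ are non-zero and $\om'$ is faithful, then $\om*\om'$ and $\om'*\om$ are faithful.
\end{Lemma}
\begin{proof}
If $y\ge0$ and $(\om*\om')(y)=0$, then $(\om\ot\iota)\Delta(y)=0$. Left invariance gives $\vp(y)=0$. For $\om'*\om$ use $\psi$.
\end{proof}

We write $\cC=\kappa(M_\ast^+)$. This convex cone is closed under products and adjoints, and its elements preserve $\Ls(\mplus)$. A functional $\theta\in A^\ast$ is \emph{$\cC$-positive} if $\theta(\cC)\subseteq[0,\infty)$, that is, if $x_\theta\ge0$.

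For groups the next theorem is Shalom's form \cite[Lemma 2.3]{Sha} of the Herz majorisation principle. See \cite{Ana} for a version for group actions on von Neumann algebras.

\begin{Theorem}\label{ThmHerz}
Let $\theta$ be a $\cC$-positive state on $A$, with GNS-representation $\pi_\theta$. Then $\|\pi_\theta(a)\|=\|a\|$ for all $a\in\cC$.
\end{Theorem}
\begin{proof}
Take a faithful normal state $\vartheta_0$ on $\hat M$ and put
\[
\vartheta=(\theta\star\vartheta_0)\star\vartheta_0\star(\vartheta_0\star\theta).
\]
The three factors are normal states, so $\vartheta$ is faithful on $\hat M$ by Lemma \ref{LemFaithful} for the dual. By Lemma \ref{LemKappa}(3), $x_\vartheta=x_\theta ux_\theta$ with $\|u\|\le1$. Since $0\le x_\theta\le1$,
\[
|\om(x_\vartheta)|\le\om(x_\theta^2)\le\om(x_\theta),\qquad\om\in M_\ast^+ .
\]
For $a\in\cC$ this yields $\vartheta((a^\ast a)^n)\le\theta((a^\ast a)^n)\le\|\pi_\theta(a)\|^{2n}$. The $2n$-th root of the left hand side tends to $\|a\|$.
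\end{proof}

We turn to right convolution. Let $\cP$ be the set of $\om\in M_\ast^+$ such that $\vp\circ\Psi_\om\le m\vp$ on $\mplus$ for some constant $m$, and let $m(\om)$ be the least such constant. The set $\cP$ is closed under sums and convolution. For $\om\in\cP$, the Kadison-Schwarz inequality shows that $\rho(\om)\colon\Lambda(x)\mapsto\Lambda(\Psi_\om(x))$ is bounded. Applying \eqref{EqnStrip} to $X=\rho(\om)$ and $Y=JXJ$, we obtain an operator $\kappa'(\om)$ with
\[
\kappa'(\om)\Ls(x)=\Ls(\Psi_\om(x)),\qquad\|\kappa'(\om)\|^2\le\|\om\|\,m(\om).
\]
The map $\kappa'$ is additive and multiplicative. By \eqref{EqnDelta}, $\om_\xi\in\cP$ and $\|\kappa'(\om_\xi)\|\le\|\xi\|\|\delta^{1/2}\xi\|$ for $\xi\in\Dom(\delta^{1/2})$. By polarisation, $\xi\mapsto\kappa'(\om_\xi)$ is continuous for the graph norm of $\delta^{1/2}$. The following comparison is proved in Appendix \ref{AppendixB}.

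\begin{Proposition}\label{PropTwist}
If $\om\in M_\ast^+$ lives on $[s,t]$, then $\om\in\cP$ and $r(\kappa'(\om))\le t^{1/2}\,r(\kappa(\om))$.
\end{Proposition}

We call $\mu\in\cP$ \emph{tame} if it has a \emph{density} $b\in\mplus$, meaning that $\mu(y)=\langle\Ls(y),\Ls(b)\rangle$ for all $y\in\mplus$. Let
\[
e=\exp(-(\log\delta)^2),\qquad H_0=eJ\Lambda(\nphi).
\]
Then $H_0\subseteq\Dom(\delta^{1/2})$ is dense in $H$. Its closure for the graph norm of $\delta^{1/2}$ contains $eH$, and hence the range of every $\chi_{[s,t]}(\delta)$.

\begin{Lemma}\label{LemTame}
The following statements hold.
\begin{enumerate}
\item $\om_\xi$ is tame for $\xi\in H_0$.
\item If $\om\in\cP$ and $\mu$ is tame, then $\om*\mu$ is tame.
\item Tame functionals form a convex cone. For any sequence $(\mu_k)$ in it there are $\ep_k>0$ such that $\sum\ep_k\mu_k$ is tame. In particular, there is a faithful tame state.
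\item If $\mu$ is tame with density $b$, then $\kappa(\mu)^n\Ls(b)=(\kappa'(\mu)^\ast)^n\Ls(b)$ for all $n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The element $e$ is entire for $\sigma$, since $\sigma_t(\delta)=\nu^t\delta$. So $eJ\Lambda(c)=J\Lambda(c\,\sigma_{-i/2}(e))$, and (1) follows from \eqref{EqnAcute}. If $\mu$ has density $b$, then
\[
(\om*\mu)(y)=\mu(\Phi_{\om^\natural}(y))=\langle\Ls(y),\kappa(\om)\Ls(b)\rangle ,
\]
so $\om*\mu$ has density $\Phi_\om(b)$. This proves (2). For $\om=\mu^n$ the left hand side also equals $\mu(\Psi_\mu^n(y))=\langle\kappa'(\mu)^n\Ls(y),\Ls(b)\rangle$, which proves (4).

For (3), let $b_k$ be the densities and make $\sum\ep_k(\|\mu_k\|+m(\mu_k)+\|b_k\|+\vp(b_k))$ finite. Then $\sum\ep_k\mu_k\in\cP$. It has density $\sum\ep_kb_k$, because $\|\Ls(x)\|^2\le\|x\|\vp(x)$ on $\mplus$. A dense sequence in $H_0$ gives a faithful sum.
\end{proof}

On a group, the next theorem follows from the fact that the volume of the powers of a compact set grows at most exponentially. Here we use instead a compactness argument in the spirit of de Pagter's theorem on positive operators \cite{Pag}.

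\begin{Theorem}\label{ThmLower}
For all non-zero $\om\in M_\ast^+$ and non-zero $b\in\mplus$,
\[
\liminf_{n\to\infty}\|\kappa(\om)^n\Ls(b)\|^{1/n}>0 .
\]
In particular $r(\kappa(\om))>0$.
\end{Theorem}
\begin{proof}
Assume that $b\le1$. Let $\om_0$ be a faithful tame state with density $b_0$, and put $Z=\Psi_{\om_0}\Phi_\om$. For every normal state $\om'$, the functional $\om'Z=\om R*\om'*\om_0$ is faithful by Lemma \ref{LemFaithful}. Hence $Z(y)$ has trivial kernel for every non-zero $y\ge0$.

Put $\ep=\om_0(b)/2\in(0,1)$ and consider the $\sigma$-weakly compact set
\[
Y=\{y\in M\mid 0\le y\le1,\ \om_0(y)\ge\ep\}.
\]
Let $f_k(t)=\min(kt,1)$. By Lemma \ref{LemCompact} and the strong continuity of the functional calculus on bounded sets, the functions $y\mapsto\om_0(f_k(Z(y)))$ are continuous on $Y$. They increase to $1$ pointwise. By compactness there is a $k$ such that $y\mapsto f_k(Z(y))$ maps $Y$ into itself.

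Since $f_k(Z(y))\le kZ(y)$, the $n$-th iterate of $b$ under this map is at most $k^nZ^n(b)$. Therefore
\[
\ep k^{-n}\le\om_0(Z^n(b))\le\|\kappa'(\om_0)\|^n\,\|\kappa(\om)^n\Ls(b)\|\,\|\Ls(b_0)\|.\qedhere
\]
\end{proof}

\section{Spectral radii and unimodularity}\label{SectSpectral}

Let $A_0$ be the set of $a\in A$ such that $\pi(a)$ is compact for every irreducible representation $\pi$ of $A$. It is a closed ideal, invariant under all linear and anti-linear automorphisms of $A$. The quantum group is liminal precisely when $A_0=A$.

Our first aim is Theorem \ref{ThmRadius}. The idea is to realise the growth rate of a positive vector as an eigenvalue in an irreducible representation. A perturbation argument then produces a $\cC$-positive state of that representation, to which Theorem \ref{ThmHerz} applies.

\begin{nt}\label{NtCone}
Up to and including Theorem \ref{ThmRadius}, $\cK\subseteq M_\ast^+$ is a non-zero convex cone with $\kappa(\cK)\subseteq A_0$, invariant under $\natural$ and under left and right convolution by $M_\ast^+$. The closed linear span $A_1$ of $\kappa(\cK)$ is then an ideal of $A$.

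We call $\mu\in\cK$ \emph{generic} if there is a sequence $(\mu_k)$ in $\cK$ that generates a dense convex subcone of $\cK$ and satisfies $\mu-\mu_k\in\cK$. Adding an element of $\cK$ preserves genericity. We assume that a generic $\mu$ is given, and write
\[
T=\kappa(\mu),\qquad c_k=\kappa(\mu_k),\qquad T_{k,w}=(T-c_k)+wc_k\quad(w\in\mathbb C).
\]
We fix a countable dense subset $\Omega$ of the closed unit disc with $1\in\Omega$.

We say that $a$ is \emph{dominated} by $a'$ if $a=\sum\alpha_ia_i$ and $a'=\sum a_i$ are finite sums with $a_i\in\kappa(\cK)$ and $|\alpha_i|\le1$. This relation is preserved by products and adjoints. It implies $|\theta(a)|\le\theta(a')$ whenever $\theta\ge0$ on $\kappa(\cK)$. Both $c_k$ and $T_{k,w}$, $w\in\Omega$, are dominated by $T$.
\end{nt}

\begin{Remark}\label{RmkFaithful}
In the liminal case one may take $\cK=M_\ast^+$. Every faithful $\mu$ is then generic. Indeed, $\mu=\om_\xi$ with $\xi$ cyclic for $M'$, and $\om_{x\xi}\le\|x\|^2\mu$ for $x\in M'$.
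\end{Remark}

\begin{Lemma}\label{LemPerron}
Let $\pi$ be an irreducible representation of $A$. Let $\gamma>0$ be an eigenvalue of $\pi(T)$, with Riesz projection $P$. Suppose that there is a non-zero trace class operator $X$ such that
\[
\limsup_{n\to\infty}\bigl|\Tr\bigl(X\pi(c_jT_{k,w}^nc_l)\bigr)\bigr|^{1/n}\le\gamma
\]
for all $j,k,l$ and all $w\in\Omega$. Then $r(\pi(T))=\gamma$, and $\Tr(P\pi(a))\ge0$ for all $a\in\kappa(\cK)$.
\end{Lemma}
\begin{proof}
Since $\pi(T)\ne0$, the ideal $\pi(A_1)$ consists of all compact operators. Fix $k$ and $w\in\Omega$. Suppose that the compact operator $B=\pi(T_{k,w})$ has an eigenvalue $\beta$ with $|\beta|>\gamma$, and let $Q$ be its Riesz projection. The function
\[
z\mapsto\Tr\bigl(X\pi(c_j)(z-B)^{-1}\pi(c_l)\bigr)
\]
is meromorphic on $\mathbb C\setminus\{0\}$, and its Laurent series at infinity converges for $|z|>\gamma$. So its residue $\Tr(X\pi(c_j)Q\pi(c_l))$ at $\beta$ vanishes. The operators $\pi(c_j)Q\pi(c_l)$ are total in the compact operators, which contradicts $X\neq0$. Thus $r(\pi(T_{k,w}))\le\gamma$, and $w=1$ gives the first claim.

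Let $d$ be the rank of $P$. For $w\in\mathbb C$ near $1$, let $P(w)$ be the Riesz projection of $\pi(T_{k,w})$ for a fixed small circle around $\gamma$. It is holomorphic in $w$ and has rank $d$. The holomorphic function $f(w)=\Tr(\pi(T_{k,w})P(w))$ is a sum of $d$ eigenvalues. By the above and the density of $\Omega$,
\[
|f(w)|\le d\gamma=f(1)
\]
for all $w$ near $1$ with $|w|\le1$. It follows that $\operatorname{Re}(zf'(1))\le0$ whenever $\operatorname{Re}z<0$. Hence $f'(1)$ is real and non-negative.

Differentiating $P(w)^2=P(w)$ gives $P'(1)=PP'(1)+P'(1)P$ and $PP'(1)P=0$. As $P$ commutes with $\pi(T)$, we get $\Tr(\pi(T)P'(1))=0$. So $\Tr(P\pi(c_k))=f'(1)\ge0$ for every $k$, and the second claim follows.
\end{proof}

The projection $P$ need not be self-adjoint. We apply the lemma a second time to obtain a state.

\begin{Lemma}\label{LemState}
Let $\pi$ be an irreducible representation of $A$ and let $X$ be a trace class operator. Suppose that $\theta=\Tr(X\pi(\cdot))$ is non-negative and not identically zero on $\kappa(\cK)$. Then $\|\pi(a)\|=\|a\|$ for all $a\in\cC$.
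\end{Lemma}
\begin{proof}
Replacing $\mu$ by $\mu+\mu^\natural$, we may assume that $T=T^\ast$. We have $\pi(T)\ne0$, because $0\le\theta(c_k)\le\theta(T)$ for all $k$. Replacing $\mu$ by $\mu+s\mu^2$ with $s$ large, we may also assume that $\gamma=\|\pi(T)\|>0$ is an eigenvalue of $\pi(T)$. Let $P$ be its eigenprojection. By domination,
\[
|\theta(c_jT_{k,w}^nc_l)|\le\theta(T^{n+2})\le\|X\|_1\gamma^{n+2}.
\]
By Lemma \ref{LemPerron}, the state $\theta_1=\Tr(P\pi(\cdot))/\Tr(P)$ is non-negative on $\kappa(\cK)$. It is $\cC$-positive, since $\theta_1(a)=\gamma^{-2}\theta_1(TaT)$. Its GNS-representation is a multiple of $\pi$, so Theorem \ref{ThmHerz} applies.
\end{proof}

\begin{Theorem}\label{ThmRadius}
For every generic $\mu\in\cK$ and every non-zero $b\in\mplus$,
\begin{equation}\label{EqnRadius}
r(\kappa(\mu))=\limsup_{n\to\infty}\|\kappa(\mu)^n\Ls(b)\|^{1/n}.
\end{equation}
Moreover, the spectral radius is norm continuous on $\kappa(\cK)$.
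\end{Theorem}
\begin{proof}
Put $\eta=\Ls(b)$ and let $\gamma$ be the right hand side of \eqref{EqnRadius}. By Theorem \ref{ThmLower}, $\gamma>0$. Given $\ep>0$, choose $N$ with $\gamma^{-N}\|T^N\eta\|\ge \exp(-\ep N/2)$ and $\exp(-\ep N/2)\|\eta\|\le\ep$. Define the convergent sum
\[
\zeta=\sum_{n\ge0}p_n\gamma^{-n}T^n\eta,\qquad p_n=\exp(-\ep|n-N|).
\]
By \eqref{EqnAcute} the vectors $T^n\eta$ have non-negative inner products. So $\|\zeta\|\ge\exp(-\ep N/2)$. For the same reason, and because $|p_{n-1}-p_n|\le(\exp(\ep)-1)p_n$,
\[
\|\gamma^{-1}T\zeta-\zeta\|\le(\exp(\ep)-1)\|\zeta\|+p_0\|\eta\|\le(\exp(\ep)-1+\ep)\|\zeta\| .
\]
The vector state of $\zeta/\|\zeta\|$ is $\cC$-positive, again by \eqref{EqnAcute}. Take a weak$^\ast$ limit point $\theta$ of these states on $A+\mathbb C1$ as $\ep\to0$. Its GNS-vector $\xi$ satisfies $\pi_\theta(T)\xi=\gamma\xi$. In particular $\theta$ restricts to a $\cC$-positive state on $A$.

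For $w\in\Omega$ the element $T_{k,w}^nc_l$ is dominated by $T^{n+1}$. Hence
\[
\|\pi_\theta(T_{k,w}^nc_l)\xi\|\le\|\pi_\theta(T^{n+1})\xi\|=\gamma^{n+1}.
\]
As $A$ is separable, $\pi_\theta$ is a direct integral of irreducible representations $\pi_x$ \cite[8.5.2]{Dix}. Let $\xi_x$ be the components of $\xi$. For almost every $x$ we have $\pi_x(T)\xi_x=\gamma\xi_x$ and
\[
\sum_{n\ge1}n^{-2}\gamma^{-2n}\|\pi_x(T_{k,w}^nc_l)\xi_x\|^2<\infty\qquad\text{for all }k,l\text{ and }w\in\Omega,
\]
since each of these countably many sums has a finite integral. Fix such an $x$ with $\xi_x\ne0$, and put $\pi=\pi_x$.

Lemma \ref{LemPerron} applies with $X$ the projection onto $\mathbb C\xi_x$. So $r(\pi(T))=\gamma$, and $\Tr(P\pi(\cdot))$ is non-negative on $\kappa(\cK)$. Its value at $T$ is $\gamma\Tr(P)>0$. By Lemma \ref{LemState}, $\pi$ preserves norms on $\cC$, and therefore also spectral radii. This gives $r(T)=\gamma$. The last claim follows because the spectral radius is continuous on the compact operators.
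\end{proof}

We can now prove the main result.

\begin{Theorem}\label{ThmMain}
Let $(M,\Delta)$ be a locally compact quantum group with separable predual. Suppose that there is a non-zero $\om\in M_\ast^+$ such that $(\om\ot\iota)(U)$ is compact for every irreducible tempered corepresentation $U$. Then $(M,\Delta)$ is unimodular. In particular, this holds if $(M,\Delta)$ is liminal.
\end{Theorem}
\begin{proof}
We first construct a suitable cone. By Lemma \ref{LemKappa}(2), $\om$ lies in the closed ideal $\kappa^{-1}(A_0)$ of $M_\ast$. By Lemma \ref{LemKappa}(1), so does $\om(\delta^{is}\cdot\delta^{it})$ for all real $s,t$. Integrating, we see that the ideal contains
\[
\om'=\om\bigl(f(\log\delta)\cdot f(\log\delta)\bigr)
\]
for every real $f\in C_c^\infty(\mathbb R)$. Choose $f$ with $\om'\ne0$ and put $\om_1=\om'^\natural*\om'$. Then $\om_1=\om_1^\natural$ is non-zero and lives on a compact interval. The closed convex cone $\cK$ generated by $M_\ast^+*\om_1*M_\ast^+$ is as in Notation \ref{NtCone}.

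Let $(\eta_k)$ be a dense sequence in $H_0$. The functionals $\om_{\eta_k}*\om_1*\om_{\eta_l}$ generate a dense subcone of $\cK$, and they are tame by Lemma \ref{LemTame}. Summing them with small positive coefficients, we obtain $\mu_0\in\cK$ that is both tame and generic. For every tame generic $\mu$, Theorem \ref{ThmRadius} and Lemma \ref{LemTame}(4) give
\begin{equation}\label{EqnLeftRight}
r(\kappa(\mu))\le r(\kappa'(\mu)).
\end{equation}

Suppose that $\delta\ne1$. Since $R(\delta)=\delta^{-1}$, there is a unit vector $\xi$ such that $\om_\xi$ lives on a compact subinterval of $(0,1)$. For $N$ large, the non-zero functional
\[
\alpha=\om_\xi^N*\om_1*\om_\xi\in\cK
\]
lives on an interval $[s,t]$ with $t<1$. Choose $\xi_k\in H_0$ converging to $\xi$ in the graph norm of $\delta^{1/2}$, and put
\[
\alpha_k=\om_\xi^N*\om_1*\om_{\xi_k}+k^{-1}\mu_0 .
\]
These functionals are tame and generic. Furthermore, $\kappa(\alpha_k)\to\kappa(\alpha)$ and $\kappa'(\alpha_k)\to\kappa'(\alpha)$ in norm. We use in turn the continuity in Theorem \ref{ThmRadius}, inequality \eqref{EqnLeftRight}, upper semi-continuity of the spectral radius on $B(H)$, and Proposition \ref{PropTwist}:
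\[
\begin{split}
r(\kappa(\alpha))=\lim_k r(\kappa(\alpha_k))&\le\limsup_k r(\kappa'(\alpha_k))\\
&\le r(\kappa'(\alpha))\le t^{1/2}r(\kappa(\alpha)).
\end{split}
\]
So $r(\kappa(\alpha))=0$, which contradicts Theorem \ref{ThmLower}.
\end{proof}

\section{Applications and examples}\label{SectAppl}

Objects belonging to the dual quantum group carry a hat. If $(M,\Delta)$ is liminal, then $\hat M$ is of type I and Desmedt's theorem applies, see \cite[\S3.4]{Des} and \cite[\S3]{CasKoe}. It gives a Plancherel measure $\mu_P$ and a decomposition $\hat M\simeq\int^\oplus B(H_U)\,d\mu_P(U)$ in which
\[
\hat\vp=\int\Tr(D_U^{-2}\,\cdot\,)\,d\mu_P(U),\qquad\hat\psi=\int\Tr(E_U^{-2}\,\cdot\,)\,d\mu_P(U).
\]
We write $\hat\delta_U$ for the components of $\hat\delta$.

\begin{Corollary}\label{CorDuflo}
Let $(M,\Delta)$ be liminal. Then $\nu=1$ and
\begin{equation}\label{EqnInner}
\hat\sigma_t=\hat\tau_t=\Ad\hat\delta^{-it/2},\qquad t\in\mathbb R .
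\end{equation}
The Plancherel measure can be chosen so that $D_U=\hat\delta_U^{1/4}$ and $E_U=\hat\delta_U^{-1/4}$ for almost every $U$.
\end{Corollary}
\begin{proof}
Theorem \ref{ThmMain} gives $\delta=1$, so $\nu=1$ by \eqref{EqnCommute}. By \cite[\S8]{KusV},
\[
\hat\sigma_t(\lambda(\om))=\lambda\bigl(\om(\delta^{-it}\tau_{-t}(\cdot))\bigr),\qquad\hat\tau_t(\lambda(\om))=\lambda(\om\tau_{-t}).
\]
Hence $\hat\sigma_t=\hat\tau_t$. Then $\Ad\hat\delta^{it}\circ\hat\tau_t=\hat R\hat\sigma_{-t}\hat R=\hat\tau_{-t}$, which gives \eqref{EqnInner}.

The groups $D_U^{-2it}$ and $\hat\delta_U^{-it/2}$ therefore implement the same automorphisms of $B(H_U)$. So $D_U=c(U)\hat\delta_U^{1/4}$ for a measurable function $c>0$. Since $\hat\delta$ is the Radon-Nikodym derivative of $\hat\psi$ with respect to $\hat\vp$, we get $E_U=c(U)\hat\delta_U^{-1/4}$. Now replace $\mu_P$ by $c^{-2}\mu_P$.
\end{proof}

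\begin{Remark}
The passage from unimodularity to these formulas is routine, cf.\ \cite{Kra}. What is new is that unimodularity is automatic. With $F_U=\hat\delta_U^{1/2}$, the formula of \cite[Theorem 4.8]{CasKoe} becomes
\[
\sigma_t\left(\int(\iota\ot\om_{\xi_U,\eta_U})(U)\,d\mu_P(U)\right)=\int(\iota\ot\om_{F_U^{it}\xi_U,F_U^{-it}\eta_U})(U)\,d\mu_P(U)
\]
for square integrable fields $(\xi_U)_U$ and $(\eta_U)_U$. Thus Woronowicz's formula for compact quantum groups \cite{Wor} holds for all liminal ones.
\end{Remark}

\begin{Corollary}\label{CorLarson}
If $(M,\Delta)$ and its dual are both liminal, then $\vp=\psi$ and $\hat\vp=\hat\psi$ are traces and the scaling groups are trivial. So the antipode is involutive and $(M,\Delta)$ is a unimodular Kac algebra.
\end{Corollary}
\begin{proof}
By Theorem \ref{ThmMain}, $\delta=1$ and $\hat\delta=1$. Apply \eqref{EqnInner} to $(M,\Delta)$ and to its dual.
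\end{proof}

The next application uses the full strength of Theorem \ref{ThmMain}. A compact quantum subgroup gives an idempotent state $h$ on the universal C$^\ast$-algebra of $(M,\Delta)$. The homomorphism $\lambda$ extends to the dual of that C$^\ast$-algebra, in which $M_\ast$ is an ideal \cite{Kus}. Then $p=\lambda(h)$ is a multiplier of $A$, namely the projection onto the vectors fixed by the subgroup. For a quantum Gelfand pair \cite{Cas} the Hecke algebra $pAp$ is commutative.

\begin{Corollary}
If all irreducible representations of $pAp$ are finite dimensional, then $(M,\Delta)$ is unimodular. In particular, this holds for quantum Gelfand pairs.
\end{Corollary}
\begin{proof}
For an irreducible representation $\pi$ of $A$, the algebra $pAp$ acts irreducibly on the range of $\pi(p)$, unless that range is zero. So $\pi(p)$ has finite rank. Apply Theorem \ref{ThmMain} to $h*\om$, where $\om$ is any normal state.
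\end{proof}

For a second countable group $G$, Theorem \ref{ThmMain} says that $G$ is unimodular if a single non-zero $f\ge0$ in $L^1(G)$ acts compactly in all irreducible tempered representations. If $C_r^\ast(G)$ is liminal, countability is not needed. Indeed, each element of $G$ lies in an open $\sigma$-compact subgroup $G_1$. This subgroup has a compact normal subgroup $K$ with $G_1/K$ second countable, and $C_r^\ast(G_1/K)$ embeds in $C_r^\ast(G)$. So $G_1/K$ is unimodular, and hence so are $G_1$ and $G$. Trace class groups are liminal, so the question in \cite{DeiDij} has a positive answer.

\begin{Remark}
Some compactness is needed in each of these results. Let $G$ be a second countable amenable group that is not unimodular. It has a faithful tame state $\mu$ with $m(\mu)<1$. The left hand side of \eqref{EqnRadius} is then $1$. For the density $b$ of $\mu$, the right hand side is at most $m(\mu)^{1/2}$ by Lemma \ref{LemTame}(4).

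The quantum $az+b$ groups are of type I \cite{Kra} and can have $\nu\neq1$ \cite{VDa}, so type I is not enough in Corollary \ref{CorDuflo}. Finally, $SU_q(2)$ with $0<q<1$ is liminal and not of Kac type, so Corollary \ref{CorLarson} needs both assumptions.
\end{Remark}

\appendix

\section{Appendix}\label{AppendixA}

We show that two-sided convolution is smoothing, whether or not the quantum group is regular. The argument adapts the proof of \cite[Proposition 2.6]{BSV}.

\begin{Lemma}\label{LemCompact}
For $\om,\om'\in M_\ast$, the map $\Phi_\om\Psi_{\om'}=\Psi_{\om'}\Phi_\om$ is continuous on the unit ball of $M$ from the $\sigma$-weak to the strong topology.
\end{Lemma}
\begin{proof}
Let $\Sigma$ be the flip on $H\ot H$ and let $u=J\hat J$. By \cite{KusVII}, $u^2$ is scalar and $\Sigma V\Sigma=(1\ot u^\ast)W(1\ot u)$. Moreover $(\Sigma(1\ot u)V)^3$ is scalar \cite[\S2.3]{BSV}. Combining these relations gives, up to a scalar,
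\[
V^\ast=(u\ot u^\ast)\,W\,(1\ot u)\Sigma(u\ot u)\,W .
\]
Put $B=u^\ast Au=uAu^\ast$, which contains all slices $(\iota\ot\om)(V)$. The unitary $W$ is a multiplier of $K(H)\ot_{\min}A$. Also, $(k\ot x)\Sigma(k'\ot x')$ is compact for $k,k'$ compact and $x,x'$ bounded. Hence $(k\ot b)V^\ast(k'\ot a)$ is compact for $a\in A$ and $b\in B$.

The slices $(\om\ot\iota)(V^\ast)$ are dense in the reduced C$^\ast$-algebra $M_c\subseteq M$. So $BM_cA\subseteq K(H)$. Conjugating with $u$, we obtain
\begin{equation}\label{EqnTriple}
ASB\subseteq K(H),\qquad\text{where }S=uM_cu^\ast\subseteq M'.
\end{equation}

Fix $\zeta\in H$ and write $\om R=\om_{\xi,\eta}$. As $S$ acts non-degenerately, we can approximate $W(\xi\ot\zeta)$ by finite sums $\sum\xi_i\ot s_i\zeta_i$ with $s_i\in S$. Since $\Delta(x)=W^\ast(1\ot x)W$, the vector $\Phi_\om(x)\zeta$ is then approximated, uniformly for $x$ in bounded sets, by
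\[
\sum_i a_is_i\,x\zeta_i,\qquad a_i=(\om_{\xi_i,\eta}\ot\iota)(W^\ast)\in A .
\]
In the same way, $\Delta(y)=V(y\ot1)V^\ast$ shows that $\Psi_{\om'}(y)\zeta_i$ is uniformly approximated by finite sums $\sum_jb_jy\eta_j$ with $b_j\in B$ and $\eta_j\in H$. So on the unit ball, $y\mapsto\Phi_\om\Psi_{\om'}(y)\zeta$ is a uniform limit of finite sums of maps $y\mapsto asb\,y\eta'$. By \eqref{EqnTriple} these maps are continuous from the $\sigma$-weak topology to the norm topology.
\end{proof}

\section{Appendix}\label{AppendixB}

\begin{proof}[Proof of Proposition \ref{PropTwist}]
Write $\om=\om_\xi$ with $\xi$ in the range of $\chi_{[s,t]}(\delta)$. Then $\om\in\cP$ by \eqref{EqnDelta}. The functionals
\[
\om[z,w]=\om(\delta^z\cdot\delta^w)=\om_{\delta^w\xi,\delta^{\overline z}\xi}
\]
are entire in $z$ and $w$. Put $v(\alpha)=(\iota\ot\alpha)(V)$ for $\alpha\in M_\ast$. We first show that
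\begin{equation}\label{EqnRho}
\rho(\om)=v(\om[0,\tfrac12]).
\end{equation}
Let $y\in\nphi$ and $x=y(\delta^{-1/2}e)\in M$. Then $x\delta^{1/2}\subseteq ye\in\nphi$, so $\Gamma(x)=\Lambda(ye)$. Applying $\Delta$ and slicing gives $\Psi_{\om[0,1/2]}(x)\delta^{1/2}\subseteq\Psi_\om(ye)\in\nphi$. Hence both sides of \eqref{EqnRho} agree on the vectors $\Lambda(ye)=J\sigma_{i/2}(e)^\ast J\Lambda(y)$, which are dense.

For $a\in\mathbb R$ and $\alpha\in M_\ast$, the relations \eqref{EqnCommute} give
\[
\sigma'_a\Psi_\alpha\sigma'_{-a}=\Psi_{\alpha\tau_a},\qquad\sigma_a\Psi_\om\sigma_{-a}=\Psi_{\om[ia,-ia]\tau_a}.
\]
The functional $\om[ia,-ia]\tau_a$ is positive and lives on $[s,t]$, so \eqref{EqnRho} applies to it. Writing $\nabla_\psi$ for the modular operator of $\psi$, we find
\[
\nabla^{ia}\rho(\om)\nabla^{-ia}=\nabla_\psi^{ia}\,v(\om[ia,\tfrac12-ia])\,\nabla_\psi^{-ia}.
\]
The anti-unitary $I\colon\Gamma(x)\mapsto\Lambda(R(x)^\ast)$ satisfies $I\nabla_\psi^{ia}I^\ast=\nabla^{-ia}$. Since $R\Psi_\alpha=\Phi_\alpha R$, it also satisfies $Iv(\alpha)I^\ast=L(\overline\alpha)$. Here and below, $L$ and $F$ are as in the proof of Lemma \ref{LemKappa}. The analytic extension of $a\mapsto\nabla^{ia}\rho(\om)\nabla^{-ia}$ to the strip is therefore
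\[
z\mapsto I^\ast F_{\overline{\om[iz,1/2-iz]}}(-\overline z)\,I .
\]
Evaluating at $z=-i/4$ gives
\begin{equation}\label{EqnKappaPrime}
\kappa'(\om)=I^\ast\kappa(\om[\tfrac14,\tfrac14])I .
\end{equation}

Let $\mathrm{p}$ be the Cauchy probability measure on $\mathbb R$ with Fourier transform $\exp(-|\cdot|/4)$. For $0<x\le t$ we have $x^{1/4}=t^{1/4}\int(x/t)^{ia}\,d\mathrm{p}(a)$. Hence
\[
\om[\tfrac14,\tfrac14]=t^{1/2}\iint t^{-i(a+a')}\,\om[ia,ia']\,d\mathrm{p}(a)\,d\mathrm{p}(a').
\]
By Lemma \ref{LemKappa}(1), $\|\kappa(\om[ia,ia'])\|=\|\kappa(\om)\|$. So \eqref{EqnKappaPrime} yields $\|\kappa'(\om)\|\le t^{1/2}\|\kappa(\om)\|$. Apply this to $\om^n$, which lives on $[s^n,t^n]$, and take $n$-th roots.
\end{proof}

\end{document}
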